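\documentclass[aps,pra,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\arsinh}{arsinh}

\begin{document}
\title{Uniform Adiabatic Self-Induced Transparency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the window of nonadiabatic velocity classes that limits adiabatic self-induced transparency (ASIT) can be closed. After a finite-energy pulse with Rabi frequency $\Omega_0/\sqrt{1+t^2/\tau^2}$, the supremum of the excited population over all nonzero detunings is exactly $\sech^2(\pi\Omega_0\tau/2)$. Transparency thus requires no tuning of the amplitude and holds for any Doppler width. The slow wings are essential: every bounded pulse of finite area, with any fixed chirp, fully inverts some velocity class at arbitrarily large amplitudes. We also bound the energy that the truncated pulse loses in a coherent medium of any optical depth, and the effect of relaxation in a thin one.
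\end{abstract}

\maketitle

\section{\label{Intro}INTRODUCTION}

Many light-matter interfaces, from warm vapours to doped crystals, are inhomogeneously broadened. A resonant pulse crosses such a medium without loss only if it returns atoms of very different detunings to the ground state. In practice it should also do so over a range of intensities.

Self-induced transparency (SIT) \cite{SIT} meets the first requirement. A pulse with Rabi frequency $\Omega_0\sech(t/\tau)$ leaves an atom of detuning $\delta$ excited with probability \cite{RZ}
\begin{equation}
P(\delta)=\sin^2(\pi\Omega_0\tau/2)\,\sech^2(\pi\delta\tau/2),
\label{RZ}
\end{equation}
which vanishes for all $\delta$ if the area $\pi\Omega_0\tau$ is a multiple of $2\pi$. Halfway between these values, however, the resonant atoms are fully inverted.

Adiabatic self-induced transparency (ASIT) was proposed by Loiko {\it et al.} \cite{ASIT} to meet the second requirement. Building on a two-level analogue of stimulated Raman adiabatic passage \cite{VS}, they placed a Gaussian field pulse between two detuning pulses and found numerically a transparency that is insensitive to the area. A window of velocity classes nevertheless remains strongly excited. It has to be displaced to the edge of the Maxwell distribution, so the required amplitudes grow with the Doppler width. Propagation was not treated.

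Related work concerns the excitation line left by a smooth pulse, which is governed by the pulse wings \cite{Berman,CPR,YGJ}. For wings $|t|^{-n}$ with $n>1$, Boradjiev and Vitanov \cite{BV} predicted a width proportional to $\Omega_0^{-1/(n-1)}$. This power narrowing has been observed down to $n=6/5$ \cite{MV}, and the Lorentzian case has recently been analyzed by complex-time asymptotics \cite{SVV}. In all these cases the line narrows, but its height returns to unity whenever the area is an odd multiple of $\pi$.

In this paper we treat the limiting case $n=1$, in which the area diverges while the energy stays finite. We prove that the {\it height} of the whole line then falls exponentially with the amplitude, and we find its exact value. We call this regime {\it uniform ASIT}. Models of the type used here lead to double confluent Heun equations \cite{Heun}. We avoid solving them by using their monodromy, an idea applied before to hypergeometric two-level models \cite{Kato} and to gravitational scattering \cite{Mono}.

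Section \ref{Uniform} derives the exact result. Section \ref{Wings} extends the effect to other shapes and shows that no bounded pulse of finite area has it. Truncation and propagation are treated in Section \ref{Thick}. Section \ref{Versus} compares the method with ASIT and SIT and includes relaxation.

\section{\label{Uniform}Uniform Adiabatic Self-Induced Transparency}

In the rotating wave approximation, the amplitudes $\psi=(c_1,c_2)^T$ of the lower and upper levels obey
\begin{equation}
i\dot\psi=\tfrac12\left\{[\delta+\Delta(t)]\sigma_z+\Omega(t)\sigma_x\right\}\psi .
\label{Schr}
\end{equation}
Here $\delta=\Delta_0-kv$ is the static detuning of the velocity class $v$, and $\Delta(t)$ is an optional detuning pulse (D pulse). The Bloch vector ${\bf R}=\psi^\dagger\boldsymbol\sigma\psi$ satisfies $\dot{\bf R}={\bf B}\times{\bf R}$ with ${\bf B}=(\Omega,0,\delta+\Delta)$, and the ground state is ${\bf R}={\bf e}_z$. We write $P_T(\delta)$ for the upper population at $t=T$ of an atom that was in the ground state at $t=-T$, and set $P=\limsup_{T\to\infty}P_T$. The final inversion is $2P-1$. Relaxation is neglected until Section \ref{Versus}.

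We take
\begin{equation}
\Omega(t)=\frac{\alpha}{\sqrt{t^2+\tau^2}},\qquad
\Delta(t)=\frac{\beta}{\sqrt{t^2+\tau^2}},
\label{Pulse}
\end{equation}
with $\alpha=\Omega_0\tau>0$ and $\beta$ real, and define $\rho=\sqrt{\alpha^2+\beta^2}$ and $d=\delta\tau$. The pulse energy, measured by $\int\Omega^2dt$, is $\pi\alpha^2/\tau$. We will show that, for every $\delta\ne0$, $P_T$ converges to
\begin{equation}
P(\delta)=2e^{-\pi\beta\sgn\delta}\,
\frac{\cosh\pi\mu-\cosh\pi\beta}{\sinh^2\pi\mu}\,\sin^2\Phi ,
\label{Exact}
\end{equation}
where $\Phi$ is a real phase and $\mu>0$ is a Floquet exponent satisfying
\begin{equation}
\cosh\pi\mu\ge\cosh\pi\rho+
\frac{\pi\alpha^2\sinh\pi\rho}{4\rho(1+\rho^2)}\,d^2 .
\label{Floquet}
\end{equation}
Since $\cosh\pi\beta\ge1$ and $\mu\ge\rho$, it follows that
\begin{equation}
P(\delta)\le e^{\pi|\beta|}\sech^2(\pi\mu/2)\le4e^{-\pi(\rho-|\beta|)} .
\label{Bound}
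\end{equation}
Without a D pulse, $P=\sech^2(\pi\mu/2)\sin^2\Phi$, and we will also show that
\begin{equation}
\sup_{\delta\ne0}P(\delta)=\sech^2(\pi\Omega_0\tau/2).
\label{Main}
\end{equation}
These relations hold at all amplitudes and involve no adiabatic approximation. The class $\delta=0$ oscillates forever, but it has zero weight in any continuous line.

To derive them we may take $d>0$, because conjugation by $\sigma_x$ maps $(\delta,\beta)$ to $(-\delta,-\beta)$ and preserves the transition probability. The substitution $t=\tau\sinh x$ gives
\begin{equation}
i\frac{d\psi}{dx}=h(x)\psi,\quad
h=\tfrac12[(d\cosh x+\beta)\sigma_z+\alpha\sigma_x].
\label{xEq}
\end{equation}
Let $U(x)$ be the propagator from $0$ to $x$. It is entire, and unitary for real $x$. Since $h$ has period $2\pi i$, every solution satisfies
\begin{equation}
\psi(x+2\pi i)=G(x)\psi(x),\quad G(x)=U(x)G(0)U(x)^{-1}.
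\label{G}
\end{equation}
The matrix $G(0)$ is the propagator over $0\le y\le2\pi$ of
\begin{equation}
\frac{d\psi}{dy}=\tfrac12[(d\cos y+\beta)\sigma_z+\alpha\sigma_x]\psi .
\label{yEq}
\end{equation}
The generator in (\ref{yEq}) is real, symmetric, traceless and invariant under $y\to2\pi-y$. Hence $G(0)=G_{1/2}^TG_{1/2}$, where $G_{1/2}$ is the real propagator over the first half period. Thus $G(0)$ is positive definite with unit determinant, and we define $\mu\ge0$ by calling its eigenvalues $e^{\pm\pi\mu}$. For real $x$,
\begin{equation}
G(x)=\cosh\pi\mu+\sinh\pi\mu\;{\bf n}(x)\cdot\boldsymbol\sigma ,
\label{n}
\end{equation}
where the unit vector ${\bf n}$ solves the Bloch equation. The monodromy is therefore a Hermitian dynamical invariant in the sense of Ref.~\cite{LR}, and ${\bf n}$ is an exact dressed state. We denote by $\chi(x)$ its angle with ${\bf e}_z$.

We first bound $\mu$. Expanding the propagator of (\ref{yEq}) in $\alpha$ gives the convergent series
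\begin{equation}
\cosh\pi\mu=\sum_{j\ge0}\left(\frac\alpha2\right)^{2j}
\int\cosh(\beta I_0+dI_1)\,d^{2j}y .
\label{Series}
\end{equation}
The integral is over $0<y_1<\dots<y_{2j}<2\pi$, and $I_l=\frac12\int_0^{2\pi}\epsilon(y)\cos(ly)\,dy$, where $\epsilon(y)$ starts at $1$ and changes sign at each $y_i$. Moving the origin of $y$ by $\pi$ reverses $d$ and leaves $\tr G(0)$ unchanged. We may therefore average over $\pm d$, which replaces the integrand by $\cosh(\beta I_0)\cosh(dI_1)$. This shows that $\cosh\pi\mu$ is a power series in $d^2$ with nonnegative coefficients. Its constant term is $\cosh\pi\rho$. For the next term, let $h_0=(\beta\sigma_z+\alpha\sigma_x)/2$ and
\begin{align*}
C(y)&=\tr\left[e^{(2\pi-y)h_0}\sigma_ze^{yh_0}\sigma_z\right]\\
&=\frac{2}{\rho^2}\left[\beta^2\cosh\pi\rho+\alpha^2\cosh\rho(\pi-y)\right].
\end{align*}
Using $C(2\pi-y)=C(y)$, the coefficient of $d^2$ is
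\begin{align*}
&\frac18\int_{y_1<y_2}\cos y_1\cos y_2\,C(y_2-y_1)\,d^2y\\
&\qquad=\frac\pi{16}\int_0^{2\pi}C(y)\cos y\,dy
=\frac{\pi\alpha^2\sinh\pi\rho}{4\rho(1+\rho^2)} .
\end{align*}
Dropping the higher terms proves (\ref{Floquet}).

We next find the direction of ${\bf n}$ after the pulse. With $S(x)=d\sinh x+\beta x$, Eq.~(\ref{xEq}) gives
\[
c_{1,2}''+\left[\tfrac14(S'^2+\alpha^2)\pm\tfrac i2S''\right]c_{1,2}=0 .
\]
In the variable $e^x$, these equations have at infinity an irregular singularity of rank one, with distinct characteristic values $\pm id/4$. We use the classical theorem on such points \cite{Olver}: each formal solution is the differentiable asymptotic expansion of a true solution inside the sector of opening $3\pi$ centred on the ray where it is most subdominant. It provides two solutions of (\ref{xEq}) such that, as ${\rm Re}\,x\to+\infty$,
\begin{align*}
\varphi_1&=e^{-iS/2}\left[(1,0)^T+O(e^{-x})\right],&-2\pi&<{\rm Im}\,x<\pi,\\
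\varphi_2&=e^{iS/2}\left[(0,1)^T+O(e^{-x})\right],&-\pi&<{\rm Im}\,x<2\pi .
\end{align*}
The Wronskian $\det[\varphi_1(x),\varphi_2(x+2\pi i)]$ is constant. On the line ${\rm Im}\,x=-\pi$ both expansions apply, and they give the value $e^{i[S(x+2\pi i)-S(x)]/2}=e^{-\pi\beta}$. On the real axis $G$ is bounded, and by (\ref{G}) the same Wronskian equals $G_{22}(x)+o(1)$. Hence $G_{22}\to e^{-\pi\beta}$, and (\ref{n}) yields
\begin{equation}
\cos\chi_\infty=\frac{\cosh\pi\mu-e^{-\pi\beta}}{\sinh\pi\mu},
\label{chi}
\end{equation}
where $\chi_\infty=\lim_{x\to\infty}\chi(x)$.

Now let $e_\pm$ be real orthonormal eigenvectors of $G(0)$ with $\det(e_+,e_-)=1$. The state $(p_1,p_2)^T=U(x)e_+$ has Bloch vector ${\bf n}$, and
\[
Z\equiv U(x)(e_+,e_-)=\begin{pmatrix}p_1&-p_2^*\\p_2&p_1^*\end{pmatrix}.
\]
Because $h$ is real and even, $U(-x)=U(x)^*$. Consequently $\chi$ is even, and the propagator from $-x$ to $x$ is $UU^T=ZZ^T$. Its off-diagonal element is $2i\,{\rm Im}(p_1p_2)$, so that at $T=\tau\sinh x$
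\begin{equation}
P_T=\sin^2\chi(x)\,\sin^2[\arg(p_1p_2)] .
\label{PT}
\end{equation}
The product $p_1p_2$ converges as $x\to\infty$, since $(p_1,p_2)^T$ is a fixed combination of $\varphi_1$ and $\varphi_2$. Calling $\Phi$ the argument of its limit and inserting (\ref{chi}), we obtain (\ref{Exact}).

To complete (\ref{Main}) we let $d\to0^+$. Write $d\cosh x=e^{x-\ell}+e^{-x-\ell}$ with $\ell=\ln(2/d)$. Omitting the last term changes $U(x)$ by at most $e^{-\ell}/2$ for all $x\ge0$. What remains is the exponential model of Demkov and Nikitin \cite{DN}, which depends only on $x-\ell$. It has a solution $\hat\psi(x-\ell)$ with $\hat\psi(x)=e^{-i\rho x/2}\hat e+o(1)$ as $x\to-\infty$, where $\hat e=\lim_{d\to0}e_+$ is the upper eigenvector of $h_0$. Matching at $x=0$ gives $(p_1,p_2)^T=e^{-i\rho\ell/2}\hat\psi(x-\ell)+o(1)$, uniformly for $x\ge0$. By (\ref{chi}), the final value of $|p_1p_2|$ has a nonzero limit as $d\to0$. Therefore
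\begin{equation}
\Phi=\rho\ln d+{\rm const}+o(1),
\label{Phase}
\end{equation}
and $\sin^2\Phi$ comes arbitrarily close to $1$ while $\mu\to\rho$. For $\beta=0$ this proves (\ref{Main}).

\section{\label{Wings}Role of the pulse wings}

No reshaping of the pulse core can lower the value (\ref{Main}) for an unchirped pulse. To see this, add to $\Omega$ any real integrable function, of integral $A$, and let $d\to0^+$. With errors $o(1)$ in the propagator, we can omit $\delta$ for $|t|<\tau d^{-1/2}$ and omit the added function elsewhere. The addition then acts as a rotation by $A$ about ${\bf e}_x$ at $t=0$. Since $e_\pm$ tend to the eigenvectors of $\sigma_x$, this only shifts (\ref{Phase}) by $-A/2$. Hence $\sup P\ge\sech^2(\pi\alpha/2)$, and the pulse (\ref{Pulse}) with $\beta=0$ is optimal in this class.

The effect itself does not depend on the exact shape. Write ${\bf B}=|{\bf B}|{\bf m}$ with ${\bf m}=(\sin\theta,0,\cos\theta)$. In the frame that turns with ${\bf m}$, the effective field points along the first superadiabatic direction \cite{Berry}, ${\bf m}_1={\bf m}\cos\zeta-{\bf e}_y\sin\zeta$, where
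\begin{equation}
\tan\zeta=\frac{\dot\theta}{|{\bf B}|}
=-\frac{d\Omega^{-1}}{dt}\sin^2\theta\cos\theta-\frac{\dot\Delta}{\Omega^2}\sin^3\theta .
\label{zeta}
\end{equation}
Precession about an axis preserves the angle with that axis, so any solution of the Bloch equation obeys
\begin{equation}
\left|\frac{d}{dt}\angle({\bf R},{\bf m})\right|\le|\dot\theta|,\qquad
\left|\frac{d}{dt}\angle({\bf R},{\bf m}_1)\right|\le|\dot\zeta| .
\label{Angles}
\end{equation}
The detuning $\delta$ enters (\ref{zeta}) only through bounded factors. Adiabaticity for all velocities therefore calls for a bounded slope of $1/\Omega$, that is, for wings no faster than $1/|t|$.

To make this precise, let $\Omega=sf(t)$ with $s\ge1$. Assume that $f$ is positive and single-humped, and that $f$ and $\Delta$ are smooth and vanish at infinity. Assume also that $df^{-1}/dt$, $\Delta/f$ and $\dot\Delta/f^2$ have finite total variation, denoted by $\Var$. Then
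\begin{equation}
\sup_{\delta\ne0}P(\delta)\le{\rm const}/s^2 .
\label{General}
\end{equation}
Indeed, $\cot\theta=X+w$ with $X=\delta/\Omega$ and $w=\Delta/\Omega$, and
\[
|\dot\theta|\le|\dot w|+2(1+w^2)\frac{|\dot X|}{1+X^2}.
\]
As $X$ keeps its sign and has two monotonic pieces, $\Var\theta\le\Var w+2\pi(1+\sup w^2)$, which is bounded independently of $\delta$ and $s$. Equation (\ref{zeta}) then gives $\Var\zeta\le{\rm const}/s$. Since ${\bf m}_1\to{\bf e}_z\sgn\delta$ at both ends, (\ref{Angles}) implies $P\le(\Var\zeta)^2/4$, which is (\ref{General}). In particular, the Gaussian sequence of Ref.~\cite{ASIT} acquires this property once any positive multiple of $(t^2+\tau^2)^{-1/2}$ is added to its envelope $f$.

Faster wings fail. Consider first an unchirped, even, single-humped pulse of infinite area with $t\Omega(t)\to0$. Fix a small $\varepsilon>0$ and let $\delta\to0^+$. For $|t|>\varepsilon/\delta$ we have $\theta\le\Omega(\varepsilon/\delta)/\delta\to0$, so by (\ref{Angles}) the transitions there vanish. For $|t|<\varepsilon/\delta$, the propagator is within $\varepsilon$ of a rotation about ${\bf e}_x$ by the enclosed area. That area grows continuously to infinity and passes through odd multiples of $\pi$. Since $\varepsilon$ is arbitrary, $\sup P=1$ at every amplitude.

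For finite area the obstruction holds with any chirp. We absorb the D pulse in the complex envelope $E=\Omega\exp(-i\int\Delta\,dt)$ and write $E=sq(t)$. The statement is the following: {\it if $q$ is bounded, integrable and nonzero, there are arbitrarily large $s$ for which $P(\delta)=1$ at some real $\delta$.} For positive $q$ this is the familiar resonant inversion at odd multiples of $\pi$, which marks the appearance of new solitons \cite{KS}.

For general $q$ we continue the detuning to a complex value $\lambda$. Up to phase factors, (\ref{Schr}) is the Zakharov-Shabat system
\begin{equation}
\dot u_1=-\tfrac i2E^*u_2,\qquad \dot u_2=i\lambda u_2-\tfrac i2Eu_1 ,
\label{ZS}
\end{equation}
with $u=(1,0)^T$ before the pulse. Let $a(\lambda)=u_1(+\infty)$, so that $|a(\delta)|^2=1-P(\delta)$. For integrable $q$ it is standard \cite{ZS} that $a$ is analytic for ${\rm Im}\,\lambda>0$, is continuous in $(\lambda,s)$ up to the real axis, and tends to $1$ as $|\lambda|\to\infty$ there, locally uniformly in $s$.

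The ratio $r=iu_2/u_1$ obeys $\dot r=i\lambda r+(E+E^*r^2)/2$. Let $M=\sup|q|$. If ${\rm Im}\,\lambda>sM$, then $r$ cannot leave the unit disc, and
\begin{equation}
a(\lambda)=\exp\left(-\tfrac12\int E^*r\,dt\right)\ne0 .
\label{aexp}
\end{equation}
For $\lambda=isY$ with $Y\ge2M$, the equation reads $\dot r=-sb\,(r-r_0)$, where
\[
r_0=\frac{q}{Y+\sqrt{Y^2-|q|^2}},\qquad b=Y-\tfrac12q^*(r+r_0).
\]
Here ${\rm Re}\,b\ge Y/2$ and $|b|\le3Y/2$. For any smooth $\phi$ of compact support, integrating the equation for $r-\phi$ gives
\[
\|r-\phi\|_1\le3\|r_0-\phi\|_1+2\|\dot\phi\|_1/(sY).
\]
Choosing $\phi$ close to $r_0$ shows that $r\to r_0$ in $L^1$ as $s\to\infty$. By (\ref{aexp}),
\begin{equation}
-\frac Ys\ln|a(isY)|\to\frac12\int\frac{|q|^2\,dt}{1+\sqrt{1-|q|^2/Y^2}},
\label{Limit}
\end{equation}
and this limit is strictly decreasing in $Y$.

Suppose now that $a$ had no real zero for all large $s$. By the argument principle, its number $N$ of zeros in the upper half plane would be finite and independent of $s$. Dividing out these zeros $\lambda_j$ and applying the Poisson formula, we would have
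\[
-\ln|a(iy)|=\sum_{j=1}^N\ln\left|\frac{iy-\lambda_j^*}{iy-\lambda_j}\right|
-\frac y\pi\int\frac{\ln|a(\delta)|}{y^2+\delta^2}\,d\delta .
\]
For $y\ge2sM$ the sum lies between $0$ and $N\ln3$, because ${\rm Im}\,\lambda_j\le sM$. It therefore does not contribute to the limit (\ref{Limit}). The last term, multiplied by $y$, is nondecreasing in $y$, because $|a(\delta)|\le1$. The limit would then be nondecreasing in $Y$, and this contradiction proves the statement.

\section{\label{Thick}Uniform ASIT in optically thick media}

A real pulse is confined to some interval $|t|\le T$. Its area is then finite, so a nonadiabatic window must reappear. For the pulse (\ref{Pulse}) and $\delta>0$, the first inequality (\ref{Angles}) gives $|\chi-\chi_\infty|\le2\theta$, and so $\sqrt{P_T}\le\sin\chi_\infty+2\theta(T)$. The window thus has a width of order $\rho/T$, however short the core is.

We now show that its effect stays small during propagation. From here on we take $\beta=0$, $\alpha\ge4$ and $T\ge15\tau$. In the retarded time, the Maxwell-Bloch equations are
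\begin{equation}
i\partial_t\psi=\frac12\begin{pmatrix}\delta&E^*\\E&-\delta\end{pmatrix}\psi,\quad
\partial_zE=-i\kappa\!\int\! g\,c_2c_1^*\,d\delta ,
\label{MB}
\end{equation}
where $g(\delta)$ is any normalized line shape and $\kappa>0$. The medium fills $0\le z\le L$ and is unexcited at $t=-T$. Since $|\psi|=1$, Picard iteration gives a unique solution for all later times. With ${\cal F}(z)=\int|E(z,t)|^2dt$, the result is
\begin{equation}
1-\frac{{\cal F}(L)}{{\cal F}(0)}\le\frac{4}{\Omega_0T}+\frac{16}{\alpha^{3/2}}\,e^{-\pi\alpha}
\label{Loss}
\end{equation}
for every $L$, $\kappa$ and $g$.

The first step is to bound the loss by the response of the atoms at the entrance:
\begin{equation}
{\cal F}(0)-{\cal F}(L)\le-\frac2\pi\int\ln[1-P_T(\delta)]\,d\delta .
\label{Rad}
\end{equation}
This expresses the known fact that only the non-soliton part of a pulse is absorbed \cite{AKN}. We give a derivation that does not assume the transmitted field to be integrable.

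Equations (\ref{MB}) imply $\partial_z|E|^2=-2\kappa\,\partial_t\!\int g|c_2|^2d\delta$. Hence ${\cal F}(z)\le{\cal F}(0)$, and the energy lost up to time $t$ is $\int\nu_t\,d\delta$, with $\nu_t=2\kappa g\int_0^L|c_2|^2dz$. Since $0\le\nu_t\le2\kappa Lg$, there is a weak $L^1$ limit $\nu$ along a sequence $t\to\infty$, and $\int\nu\,d\delta={\cal F}(0)-{\cal F}(L)$.

Solve (\ref{ZS}) at each $z$, with ${\rm Im}\,\lambda>0$. From $\partial_t|u|^2=-2\,{\rm Im}\lambda\,|u_2|^2$ we get $|u|\le1$ and $u_2\in L^2$. Then $\dot u_2\in L^2$ and $\dot u_1\in L^1$. Thus $u_2\to0$ as $t\to\infty$, and $u_1$ tends to a limit $a(z,\lambda)$ with $|a|\le1$. Moreover,
\begin{equation}
\partial_zu=Ku,\qquad K=\frac{i\kappa}2\int g\,\frac{1-\psi\psi^\dagger}{\lambda-\delta}\,d\delta .
\label{Lax}
\end{equation}
To verify this, write (\ref{ZS}) as $\dot u={\cal A}u$. Equations (\ref{MB}) give
\[
\partial_z{\cal A}=\partial_tK-[{\cal A},K]=\frac\kappa4\int g\,[\sigma_z,\psi\psi^\dagger]\,d\delta .
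\]
Therefore $\partial_zu-Ku$ solves (\ref{ZS}), and it vanishes at $t=-T$.

We integrate the first component of (\ref{Lax}) over $z$ and let $t\to\infty$. The term with $u_2$ disappears by dominated convergence, leaving
\[
a(L,\lambda)=a(0,\lambda)\exp\left[\frac i4\int\frac{\nu\,d\delta}{\lambda-\delta}\right].
\]
The condition $|a(L,\lambda)|\le1$ becomes
\[
\frac14\int\frac{{\rm Im}\lambda}{|\lambda-\delta|^2}\,\nu\,d\delta\le-\ln|a(0,\lambda)| .
\]
The input has compact support, so $a(0,\lambda)$ is entire. Letting ${\rm Im}\,\lambda\to0$ gives $\nu\le-(2/\pi)\ln(1-P_T)$ almost everywhere, which proves (\ref{Rad}).

The second step is to control the logarithm in (\ref{Rad}). By symmetry we take $\delta>0$. We claim that, at all times, $\chi<\pi/2$ and
\begin{equation}
\tan^2\chi\le9\,\Omega^2(t)/\delta^2+5\sech^2(\pi\mu/2).
\label{Tan}
\end{equation}
Let $\xi=\pi/2-\theta$, which increases for $x\ge0$ and has $\tan\xi(0)=d/\alpha$. The matrix $G(0)$ has positive entries, so $e_+$ can be taken positive. The solution of (\ref{yEq}) starting from $e_+$ then stays positive, and the logarithm $w(y)$ of the ratio of its components is periodic. It obeys $w'=d\cos y-\alpha\sinh w$, and $\cot\chi(0)=\sinh w(0)$. Multiplying by $\cosh w$, solving for $\sinh w$ and integrating by parts, we find
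\[
\cot\chi(0)=\frac d\alpha\left[1-\int_0^\infty e^{-J(y)}\sin y\,dy\right],
\]
where $J(y)=\alpha\int_{-y}^0\cosh w\,dy'\ge\alpha y$. The integral is nonnegative because $e^{-J}$ decreases, and it is at most $\int_0^\infty ye^{-\alpha y}dy=\alpha^{-2}$. The vectors ${\bf n}(0)$ and ${\bf m}(0)$ lie on the same meridian, so the concavity of the arctangent gives $\angle({\bf n},{\bf m})\le\xi(0)/\alpha^2$ at $x=0$.

For $x\ge0$, Eq.~(\ref{zeta}) reads
\[
|\tan\zeta|=\frac{\tanh x}{\alpha}\sin^2\theta\cos\theta
=\frac{\alpha d\sinh x}{(\alpha^2+d^2\cosh^2x)^{3/2}} .
\]
Hence $|\zeta|$ vanishes at $0$ and at infinity, has a single maximum, and is bounded by both $\xi/\alpha$ and $\theta/2\alpha$. We apply the second inequality (\ref{Angles}) to ${\bf n}$, starting from either end, and add the angle $|\zeta|$ between ${\bf m}_1$ and ${\bf m}$. The total increment is at most twice the maximum of $|\zeta|$ on the interval used, so that
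\begin{align*}
\pi/2-\chi&\ge(1-2/\alpha-1/\alpha^2)\,\xi\ge7\xi/16,\\
\chi&\le\chi_\infty+(1+1/\alpha)\,\theta\le\chi_\infty+5\theta/4 .
\end{align*}
If $\theta\ge\pi/4$, the first line gives $\cot\chi\ge(7\pi/64)\tan\xi$, and thus $\tan\chi\le3\tan\theta$. If $\theta\le\pi/4$, the second line gives $\chi<1$, because $\chi_\infty<0.004$. Then $\tan\chi\le1.56\,\chi$, and $\tan^2\chi\le8\theta^2+4.9\chi_\infty^2$. As $\tan\theta=\Omega/\delta$ and $\sin\chi_\infty=\sech(\pi\mu/2)$, both cases imply (\ref{Tan}).

Finally, (\ref{Floquet}) bounds $\sech^2(\pi\mu/2)=2/(1+\cosh\pi\mu)$ by a Lorentzian in $\delta$. Using $(1+\cosh\pi\alpha)\sinh\pi\alpha\ge e^{2\pi\alpha}/4$, we obtain
\begin{align}
{\cal I}\equiv\int\sech^2\frac{\pi\mu}2\,d\delta
&\le\frac8\tau\sqrt{\pi(\alpha+1/\alpha)}\;e^{-\pi\alpha}\nonumber\\
&\le15\sqrt\alpha\,e^{-\pi\alpha}/\tau .
\label{I}
\end{align}
By (\ref{PT}), $-\ln(1-P_T)\le\ln(1+\tan^2\chi)$ at $t=T$. Since $\int\ln(1+9\Omega^2/\delta^2)\,d\delta=6\pi\Omega$, Eqs.~(\ref{Rad}) and (\ref{Tan}) give
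\begin{equation}
{\cal F}(0)-{\cal F}(L)\le12\alpha/T+10\,{\cal I}/\pi .
\label{Abs}
\end{equation}
Division by ${\cal F}(0)=(2\alpha^2/\tau)\arctan(T/\tau)\ge3\alpha^2/\tau$ proves (\ref{Loss}). The result concerns the transmitted energy. The pulse may be delayed and reshaped.

\section{\label{Versus}Uniform ASIT versus ASIT and SIT}

Equations (\ref{RZ}) and (\ref{Main}) allow a direct comparison with SIT. To keep the final excitation below $10^{-6}$ across the line, a hyperbolic secant pulse needs $\Omega_0\tau$ within $6.4\times10^{-4}$ of an even integer. The unchirped pulse (\ref{Pulse}) needs only $\Omega_0\tau\ge5$. The interaction is nevertheless strong. The Bloch vector stays at the small angle $\chi_\infty$ from ${\bf n}$, and $\chi(0)\simeq\pi/2$ for $0<\delta\ll\Omega_0$, so these atoms are about half excited at the pulse peak.

In a thick medium, take $\Omega_0\tau$ to be an odd integer. Inserting (\ref{RZ}) into the right side of (\ref{Rad}) shows that the absorbable part of the hyperbolic secant carries the fraction $(\Omega_0\tau)^{-2}$ of its energy, or $4\%$ at $\Omega_0\tau=5$. For our pulse, with $T=10^3\tau$, Eq.~(\ref{Loss}) limits the loss to $0.081\%$ at this and at every larger amplitude.

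Compared with ASIT \cite{ASIT}, the threshold amplitude does not depend on the Doppler width, no D pulse is needed, and the transparency is established at every optical depth. A D pulse may still be added at the cost shown in (\ref{Bound}). With $\Delta_0=-\beta/\tau$, it keeps the atoms at rest resonant at the pulse peak while moving the truncation window to $kv\simeq\Delta_0$.

The price is the length of the wings, and a term of order $1/T$ is not peculiar to our pulse. For any pulse confined to $|t|\le T$, the final amplitude $c_2$ is an entire function of $\delta$ of exponential type at most $T$. The Paley-Wiener theorem and the Cauchy-Schwarz inequality then give $\int P_T\,d\delta\ge(\pi/T)\sup P_T$. At the inverting amplitudes found in Section \ref{Wings}, the right side of (\ref{Rad}) is therefore at least $2/T$, to be compared with $12\alpha/T$ in (\ref{Abs}).

Long wings also expose the atoms to relaxation, but only at a logarithmic cost. Let
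\[
\dot{\bf R}={\bf B}\times{\bf R}-\Lambda({\bf R}-{\bf e}_z),\quad
\Lambda={\rm diag}(\gamma_\perp,\gamma_\perp,\gamma),
\]
with $\gamma_\perp\ge\gamma/2$, and set $\gamma_m=\max(\gamma,\gamma_\perp)$. Let ${\bf R}_0$ be the solution without damping, and let $\Pi(t)$ and $\Pi_0(t)$ be the two upper populations. The mean number of photons removed by an atom is $Q=\Pi(T)+\gamma\int\Pi\,dt$, where time integrals run over $|t|\le T$.

Put ${\bf X}={\bf R}-{\bf e}_z$, ${\bf X}_0={\bf R}_0-{\bf e}_z$ and $\eta=(1-{\bf R}\cdot{\bf R}_0)/2$. Then
\begin{align*}
\frac{d}{dt}|{\bf X}-{\bf X}_0|^2&\le{\bf X}_0\cdot\Lambda{\bf X}_0-{\bf X}\cdot\Lambda{\bf X},\\
2\dot\eta+2\gamma\Pi&={\bf X}_0\cdot\Lambda{\bf X}.
\end{align*}
The first relation gives $\int{\bf X}\cdot\Lambda{\bf X}\,dt\le\int{\bf X}_0\cdot\Lambda{\bf X}_0\,dt$. We integrate the second, and use the Cauchy-Schwarz inequality and $|{\bf X}_0|^2=4\Pi_0$, to get $\eta(T)+\gamma\int\Pi\,dt\le2\gamma_m\int\Pi_0\,dt$. In addition, $|{\bf X}|^2\le2|{\bf X}-{\bf X}_0|^2+2|{\bf X}_0|^2$ and $|{\bf R}|\le1$ imply $\Pi\le2\eta+2\Pi_0$. Hence
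\[
Q\le2\Pi_0(T)+4\gamma_m\int\Pi_0\,dt .
\]
The vector ${\bf R}_0$ keeps its initial angle with ${\bf n}$, so its polar angle at time $t$ is at most the sum of the values of $\chi$ at times $t$ and $T$. By (\ref{Tan}),
\[
\Pi_0(t)\le\frac{9\Omega^2(t)}{\delta^2+9\Omega^2(t)}+5\sech^2\frac{\pi\mu}2,
\]
whose integral over $\delta$ is $3\pi\Omega(t)+5{\cal I}$.

At the entrance of the medium, $-d{\cal F}/dz=2\kappa\int gQ\,d\delta$. In terms of the Beer length $L_B=(\pi\kappa\max g)^{-1}$ of the inhomogeneous line, we conclude that
\begin{align}
-\frac{L_B}{\cal F}\frac{d{\cal F}}{dz}\bigg|_{z=0}\le{}&
\frac4{\Omega_0T}+\frac{16\gamma_m}{\Omega_0}\arsinh\frac T\tau\nonumber\\
&+\frac{32(1+4\gamma_mT)}{\alpha^{3/2}}\,e^{-\pi\alpha}.
\label{Relax}
\end{align}
Unlike (\ref{Loss}), this bound is established only for a thin layer.

As an example, take $\gamma_m^{-1}=100\,\mu$s, a coherence time available in cryogenic rare-earth-doped crystals, with $\tau=10$ ns, $T=10\,\mu$s and $\alpha=5$. The right side of (\ref{Relax}) is then below $3.3\times10^{-3}$ for any inhomogeneous width. For the $^{87}$Rb line of Ref.~\cite{ASIT}, where $\gamma^{-1}\simeq27$ ns, the same figure requires $\tau\simeq3$ ps. For the longer pulses simulated in that work, spontaneous emission dominates (\ref{Relax}), and we claim no quantitative advantage there.

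In conclusion, a finite-energy pulse with $1/|t|$ wings returns every detuned velocity class of a coherent two-level medium to the ground state, with a worst-case error of exactly $\sech^2(\pi\Omega_0\tau/2)$. No bounded pulse of finite area, with any fixed chirp, makes the worst-case error vanish as its amplitude grows. After truncation, the energy loss obeys a bound that is independent of the line shape and of the optical depth, and that decreases monotonically with the amplitude.

\end{document}
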